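\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\ppp}{\mathbb{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\KSp}{\mathcal{K}\mathrm{Sp}}
\newcommand{\perf}{\mathrm{perf}}

\title{Hermitian $K$-theory of perfect rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hermitian $K$-theory of symmetric and of symplectic forms is homotopy invariant on every smooth algebra over a perfect ring. Characteristic $2$ is included, and there is no restriction on the singularities. The result comes from an unstable statement: over such an algebra, polynomial paths in a split reductive group lift along every surjection of $\F_p$-algebras.
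\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a commutative ring. Group completing the groupoids of non-degenerate symmetric bilinear forms and of symplectic forms over $A$ gives two spaces $\GW(A)$ and $\KSp(A)$. The base point component of the second one is $BSp(A)^+$. By \cite{HS}, \cite{CDH2} and \cite{CDH3}, they are the infinite loop spaces of the members $r=0$ and $r=2$ of a family of spectra $GW^{[r]}(A)$, $r\in\Z$, and there are natural fibre sequences
\begin{equation}\label{eq:fund}
K(A)_{hC_2}\longrightarrow GW^{[r]}(A)\longrightarrow \Sigma^rL^{gs}(A)
\end{equation}
\cite[Main Theorem]{CDH2}. Here $K$ is connective algebraic $K$-theory, and $L^{gs}$ is genuine symmetric $L$-theory. The group $L_0^{gs}(A)$ is the Witt group $W(A)$ of symmetric bilinear forms.

One would like to know for which rings these invariants do not change on passing from $A$ to $A[t]$. If $2$ is invertible, the Witt groups never change \cite{Karoubi}, and the question is essentially one about $K$-theory. If $2$ is not invertible, the answer is much less complete. Calm\`es, Harpaz and Nardin \cite{CHN} prove homotopy invariance of the $4$-periodic theory $L^s$ for regular Noetherian rings of finite dimension. Schlichting \cite{Sch} obtains the same for the classical spaces $\GW$ and $\KSp$, provided the regular ring contains a field or is smooth over a Dedekind domain. Both results rest on d\'evissage, and so on regularity.

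Algebraic $K$-theory is homotopy invariant on a second large class of rings. An $\F_p$-algebra is \emph{perfect} if its Frobenius endomorphism is bijective. Antieau, Mathew and Morrow \cite{AMM} show that $K$-theory is homotopy invariant on smooth algebras over perfect rings. These algebras are in general not filtered colimits of regular rings; the perfection of a nodal curve is not even normal. For $p=2$, the results just quoted leave open whether Hermitian $K$-theory shares this property. We show that it does; see Theorem \ref{thm:mainText}.

\begin{theorem}\label{thm:main}
Let $A$ be a smooth algebra over a perfect $\F_p$-algebra. Then
$$\GW(A)\longrightarrow\GW(A[t])\qquad\text{and}\qquad \KSp(A)\longrightarrow\KSp(A[t])$$
are homotopy equivalences, and $W(A)\cong W(A[t])$. More precisely, the maps
$$L_n^{gs}(A)\to L_n^{gs}(A[t])\qquad\text{and}\qquad GW^{[r]}_{n+r}(A)\to GW^{[r]}_{n+r}(A[t])$$
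are isomorphisms for all $n\geq-2$ and $r\in\Z$.
\end{theorem}

The case of interest is $p=2$, but the proof treats all primes alike. A lower bound on $n$ is necessary, and so is some hypothesis on $A$; see Remark \ref{rem:sharp}. The paper \cite{AMM} also contains results on perfectoid rings of mixed characteristic. We do not prove Hermitian analogues of those.

Theorem \ref{thm:main} is deduced from two statements about groups of finite rank; see Theorems \ref{thm:lift} and \ref{thm:torsors}. We write $A[t]$ for $A[t_1,\dots,t_m]$.

\begin{theorem}\label{thm:unstable}
Let $A$ be a smooth algebra over a perfect $\F_p$-algebra, and let $G$ be a split reductive group over $\F_p$.
\begin{enumerate}
\item For every surjection of $\F_p$-algebras $A'\to A$, every $\gamma\in G(A[t])$ with $\gamma(0)=1$ lifts to $G(A'[t])$.
\item Every Zariski locally trivial $G$-torsor over $A[t]$ is extended from $A$.
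\end{enumerate}
\end{theorem}

For $m=1$, the elements in (1) are the points of the big cell of the affine Grassmannian. Part (1) says that a map from a perfect affine scheme to the big cell factors through an affine space. In characteristic $0$, by contrast, the affine Grassmannian is not locally an increasing union of smooth varieties \cite{FGT}.

Every $\F_p$-algebra maps to its perfection, so the theorems have consequences for arbitrary rings of prime characteristic.

\begin{corollary}\label{cor:frob}
Let $R$ be any $\F_p$-algebra, and let $\Fr$ act on $R[t]$ through the coefficients.
\begin{enumerate}
\item Let $H$ be one of the functors $W$, $\pi_n\GW$, $\pi_n\KSp$. Every element in the kernel of $H(R[t])\to H(R)$, $t\mapsto0$, is killed by a power of $\Fr$.
\item Let $G=SL_n$ with $n\geq3$, or $G=Sp_{2n}$ with $n\geq2$. If $\gamma\in G(R[t])$ and $\gamma(0)=1$, then $\Fr^e(\gamma)$ is a product of elementary matrices of $G$ for all large $e$.
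\end{enumerate}
\end{corollary}

The main step is Proposition \ref{prop:transfer}. A path over a hypersurface $F=0$ whose coefficients are $q$-th powers extends to the thickening $F^q=0$ without any increase of its degree. This allows us to turn it into a polar part along the hypersurface, and Horrocks' theorem then provides a substitute for a transfer to the base. The use of the diagonal at this point recalls Quillen's proof of the Gersten conjecture \cite{Quillen73}. Theorem \ref{thm:unstable}(2) follows from part (1) by reduction to valuation rings, a strategy familiar for perfect rings from \cite{BS} and \cite{AMM}. To reach higher degrees we resolve $A$ by ind-smooth algebras, as in the proof that $K$-theory is left Kan extended from smooth algebras \cite[Appendix A]{EHKSY}. Theorem \ref{thm:main} is thereby reduced to the smooth case, for which we use Schlichting's theorem.

\section{Some lemmas on torsors}

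\emph{From now on, all rings are commutative $\F_p$-algebras.} We fix a split reductive group $G$ over $\F_p$ and a closed embedding of groups $G\subset SL_\nu$. Thus $G$ is closed in the affine space $M_\nu$ of matrices, where its ideal has generators $h_1,\dots,h_k$. The letter $t$ stands for a tuple $(t_1,\dots,t_m)$ of variables.

We will use the following known results.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] \cite[Theorem 4.2]{CF} Let $D$ be a ring. A $G$-torsor over $\ppp^1_D$ that is trivial along the section at infinity is trivial over $\aaa^1_D$.
\item[(b)] \cite[Theorem 2.4]{AHW3}, \cite[Theorem 1.5]{Ces} Let $S$ be a smooth $\F_p$-algebra. Every generically trivial $G$-torsor over $S[t]$ is extended from $S$.
\item[(c)] \cite{Quillen76}, \cite[\S3.2]{AHW2} A $G$-torsor over $A[t]$ that is extended Zariski locally on $\Spec A$ is extended from $A$.
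\item[(d)] \cite{Temkin}, \cite[\S4]{AD} A perfect valuation ring is a filtered colimit of smooth $\F_p$-algebras.
\item[(e)] \cite[Corollary 1.3]{Sch} Let $S$ be a smooth $\F_p$-algebra. Then $\KSp(S)\to\KSp(S[t])$ is an equivalence. In particular, $Sp(S)\to Sp(S[t])$ is an isomorphism on integral homology.
\end{enumerate}
\end{theorem}

We also use two ways of gluing $G$-torsors. If $F\in C$ is a non-zero divisor and $\Lambda$ is the $F$-adic completion of $C$, then a torsor over $C$ is the same as a pair of torsors over $C[1/F]$ and $\Lambda$ with an isomorphism over $\Lambda[1/F]$ (Beauville--Laszlo gluing \cite{BL}, \cite[\S2.2]{BC}). If $S\to A$ is surjective, then a torsor over $S\times_AS$ is the same as a pair of torsors over $S$ with an isomorphism over $A$ (Milnor patching; apply \cite[Th\'eor\`eme 2.2]{Ferrand} to the coordinate rings, which are flat).

\begin{lemma}\label{lem:pole}
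Let $T$ be a $G$-torsor over $D[t]$ that is trivial along $t=0$. Let $u=y-x$ with $x\in D$, and let $F\in D[y]$ be monic. Denote by $T(t/u)$ the pull-back of $T$ along the $D$-algebra map
$$D[t]\to D[t,y][1/uF],\qquad t\mapsto t/u.$$
If $T(t/u)$ extends to a torsor over $D[t,y]$, then $T$ is trivial.
\end{lemma}

\begin{proof}
The functions $t_j/u$ are regular on $\ppp^1_{D[t]}-V(uF)$ and vanish at infinity. So $T(t/u)$ is defined on this open set and is trivial at infinity. Glue it to the given extension over $\aaa^1_{D[t]}$. By Theorem \ref{thm:known}(a), the torsor $T(t/u)$ is trivial over $D[t,y][1/uF]$.

Now apply the automorphism $t\mapsto ut$ of that ring. We find that the pull-back of $T$ along the projection $\aaa^1_{D[t]}\to\Spec D[t]$ is trivial away from $V(uF)$. Hence it extends to a torsor over $\ppp^1_{D[t]}$ that is trivial at infinity. It is therefore trivial, again by Theorem \ref{thm:known}(a), and we may set $y=0$.
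\end{proof}

The next lemma is a form of Newton's method, as used by Tougeron and Elkik \cite{Elkik}.

\begin{lemma}\label{lem:newton}
There is an integer $c\geq\max_i\deg h_i$ with the following property. Let $\Lambda$ be a ring that is complete with respect to a non-zero divisor $F$. Let $n\geq0$ and $e>cn$, and let $M\in F^{-n}M_\nu(\Lambda)$ satisfy $h_i(M)\in F^e\Lambda$ for all $i$. Then there is $\ell\in G(\Lambda[1/F])$ with $\ell-M\in F^{e-cn}M_\nu(\Lambda)$.
\end{lemma}

\begin{proof}
Let $I=(h_1,\dots,h_k)$. Since $G$ is smooth, the map $\mathcal O(M_\nu)/I^2\to\mathcal O(G)$ has a section. Lifting the images of the coordinates, we get a polynomial map $\Phi:M_\nu\to M_\nu$ with
$$\Phi(X)=X+\sum_ih_i(X)a_i(X),\qquad h_l(\Phi(X))=\sum_{i,j}h_i(X)h_j(X)b_{ijl}(X)$$
for suitable polynomial matrices $a_i$ and polynomials $b_{ijl}$. Let $c$ bound the degrees of all $h_i$, $a_i$ and $b_{ijl}$. Then $\Phi(M)-M\in F^{e-cn}M_\nu(\Lambda)$, and $h_l(\Phi(M))\in F^{2e-cn}\Lambda\subset F^{e+1}\Lambda$. So $\Phi(M)$ satisfies the hypotheses with $e+1$ in place of $e$. The iterates $\Phi^j(M)$ therefore converge, and their limit is the required $\ell$.
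\end{proof}

\begin{lemma}\label{lem:blowup}
Let $X$ be an affine scheme that is smooth over $\Spec\F_p[a,b]$, let $Z=V(a,b)$, and let $\pi:\tilde X\to X$ be the blow-up along $Z$. A $G$-torsor over $\tilde X$ that is trivial over $\pi^{-1}(Z)$ is the pull-back of a $G$-torsor over $X$.
\end{lemma}

\begin{proof}
We have $\pi_*\mathcal O_{\tilde X}=\mathcal O_X$, and $G$ is affine. So $\pi^*$ is fully faithful on $G$-torsors, and it remains so after flat base change on $X$. By flat descent, it suffices to prove the claim over $X-Z$, where it is clear, and over the spectrum $\hat X$ of the completion of $\mathcal O(X)$ along $Z$.

The obstructions to extending the given trivialisation to the infinitesimal neighbourhoods of $\pi^{-1}(Z)=\ppp^1_Z$ lie in the groups $H^1(\ppp^1_Z,\operatorname{Lie}(G)\otimes\mathcal O(j))$, $j\geq1$, which vanish. The resulting formal section algebraises by \cite[Th\'eor\`eme 5.4.1]{EGA3}. So the torsor is trivial over $\tilde X\times_X\hat X$.
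\end{proof}

\section{Frobenius and the lifting of paths}

For a ring $A$, put
$$N_m(A)=\ker\big(G(A[t_1,\dots,t_m])\to G(A)\big),$$
where the map sets $t=0$. We call the elements of $N_m(A)$ \emph{paths}. A path has \emph{degree $\leq n$} if the entries of the path and of its inverse have degree $\leq n$ in $t$.

A path is \emph{liftable} if it lies in the image of $N_m(S)$ for some homomorphism $S\to A$ from a polynomial ring $S$ over $\F_p$, in any set of variables. Liftable paths form a subgroup. They are preserved by ring homomorphisms, and by substituting linear forms with coefficients in $A$ for the variables $t_j$. They lift to liftable paths along every surjection. Conversely, a path that comes from some $\tilde\gamma\in G(S[t])$ with $S$ a polynomial ring is liftable, because it also comes from $\tilde\gamma(t)\tilde\gamma(0)^{-1}$.

We call $A$ \emph{good} if all paths over $A$ are liftable, for all $m$. Polynomial rings over $\F_p$ are good, and so are filtered colimits of good rings.

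For $g\in A$, the ring $\F_p+(t)A_g[t]$ is the colimit of the ring $\F_p+(t)A[t]$ under the endomorphism $t\mapsto gt$. Since $G$ is of finite presentation, it follows that
\begin{equation}\label{eq:dilate}
N_m(A_g)=\colim\big(N_m(A)\xrightarrow{t\mapsto gt}N_m(A)\xrightarrow{t\mapsto gt}\cdots\big).
\end{equation}
This is Quillen's dilation principle \cite{Quillen76}, and part (2) below is his patching argument.

\begin{lemma}\label{lem:good}\leavevmode
\begin{enumerate}
\item If $A$ is good, then so are $A[s]$ and $A_g$ for $g\in A$.
\item If $g_1,\dots,g_l$ generate the unit ideal of $A$ and all $A_{g_i}$ are good, then $A$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $N_m(A[s])\subset N_{m+1}(A)$. So a path over $A[s]$ comes from $G(S[s][t])$ for a polynomial ring $S$, and is liftable. If $\gamma\in N_m(A_g)$, then $\gamma(g^et)$ comes from $N_m(A)$ for large $e$, by (\ref{eq:dilate}). It is liftable, and hence so is $\gamma$.

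(2) Choose a surjection $S\to A$ from a polynomial ring, and lift the $g_i$ to $S$. For $\gamma\in N_m(A)$ and new variables $v=(v_1,\dots,v_m)$, put
$$\theta(v,t)=\gamma(v+t)\gamma(v)^{-1}\in N_m(A[v]).$$
By (1), the image of $\theta$ in $N_m(A_{g_i}[v])$ lifts to $N_m(S_{g_i}[v])$. By (\ref{eq:dilate}), there is $e$ such that each $\theta(v,g_i^et)$ lifts to $N_m(S[v])$. Write $1=\sum a_ig_i^e$, and put $b_i=\sum_{j>i}a_jg_j^e$. Then
$$\gamma(t)=\theta(b_1t,g_1^ea_1t)\cdots\theta(b_lt,g_l^ea_lt),$$
and every factor lifts to $G(S[t])$.
\end{proof}

Let $B$ be a ring, let $F\in B[y]$ be monic of degree $d\geq1$, and let $q$ be a power of $p$. Raising the coefficients of $F$ to the $q$-th power gives a polynomial $F^{(q)}$ with $F^{(q)}(y^q)=F(y)^q$. Put
$$A=B[y]/(F),\qquad A^{(q)}=B[z]/(F^{(q)}),$$
and let $x\in A$ be the class of $y$. The relative Frobenius is the $B$-algebra map
$$\rho:A^{(q)}\to A,\qquad z\mapsto x^q.$$

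\begin{proposition}\label{prop:transfer}
Assume that $B$ is good. Let $\gamma_0\in N_m(A^{(q)})$ have degree $\leq n$, and assume $q>(2c+2)n$, with $c$ as in Lemma \ref{lem:newton}. Then $\gamma=\rho(\gamma_0)\in N_m(A)$ is liftable.
\end{proposition}

\begin{proof}
\emph{Step 1: a polar part along $F=0$.}
Lift $\gamma_0$ to a matrix $\Gamma(z,t)$ over $B[z,t]$ that has degree $\leq n$ in $t$ and satisfies $\Gamma(z,0)=1$. Each $h_i(\Gamma(y^q,t))$ is a polynomial of degree $\leq cn$ in $t$ with coefficients in $F^qB[y]$.

Take new variables $w=(w_{ij})$ for $0\leq i<d$ and $1\leq j\leq m$, and put $\phi_j=\sum_iw_{ij}y^i$. Let $\Lambda$ be the $F$-adic completion of $B[w,y]$, and consider
$$M=\Gamma(y^q,\phi/F)\in F^{-n}M_\nu(\Lambda).$$
We have $h_i(M)\in F^{q-cn}\Lambda$. Lemma \ref{lem:newton} provides $\ell\in G(\Lambda[1/F])$ with
\begin{equation}\label{eq:ell}
\ell-M\in F^nM_\nu(\Lambda).
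\end{equation}

\emph{Step 2: factorisation.}
Glue the trivial torsors over $\ppp^1_{B[w]}-V(F)$ and over $\Lambda$ by means of $\ell$. The result is trivial at infinity, hence trivial over $\aaa^1_{B[w]}$ by Theorem \ref{thm:known}(a). This means that
$$\ell=\alpha\beta\qquad\text{with}\qquad\alpha\in G(B[w,y][1/F]),\quad\beta\in G(\Lambda).$$
At $w=0$ we have $M=1$, so $\ell|_{w=0}$ has no pole along $F$. Therefore $\alpha_0=\alpha|_{w=0}$ lies in $G(B[y])$. After replacing $(\alpha,\beta)$ with $(\alpha\alpha_0^{-1},\alpha_0\beta)$, the element $\alpha$ is a path over $B[y][1/F]$ in the variables $w$. By Lemma \ref{lem:good}, it is liftable.

\emph{Step 3: restriction to the diagonal.}
In $A[y]$ we have $F=uF_1$, where $u=y-x$ and $F_1$ has degree $d-1$. Let $\iota:B[w]\to A[t]$ be the $B$-algebra map that sends $w_{ij}$ to $t_j$ times the coefficient of $y^i$ in $F_1$. It extends to a map from $\Lambda$ to the $F$-adic completion $\Lambda'$ of $A[t,y]$, and $\iota(\phi/F)=t/u$. Since $y^q=x^q+u^q$ and $\Gamma(x^q,t)=\gamma(t)$, we get
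$$\iota(M)-\gamma(t/u)\in u^{q-n}M_\nu(\Lambda').$$
Now $u$ divides $F$, and $q\geq2n$. Together with (\ref{eq:ell}), this gives $\iota(\ell)-\gamma(t/u)\in u^nM_\nu(\Lambda')$. The entries of $\gamma(t/u)^{-1}$ lie in $u^{-n}\Lambda'$, so $\gamma(t/u)^{-1}\iota(\ell)$ has entries in $\Lambda'$. Consequently, the entries of
$$\delta=\gamma(t/u)^{-1}\iota(\alpha)=\gamma(t/u)^{-1}\iota(\ell)\,\iota(\beta)^{-1}$$
belong to $A[t,y][1/F]$ and map into $\Lambda'\subset\Lambda'[1/F]$. They therefore belong to $A[t,y]$. We have shown that
\begin{equation}\label{eq:key}
\gamma(t/u)=\iota(\alpha)\,\delta^{-1}\qquad\text{with}\qquad\delta\in G(A[t,y]).
\end{equation}
Note that $\iota(\alpha)\in N_m(A[y][1/F])$ arises from $\alpha$ by a change of rings and a linear substitution. So it is liftable.

\emph{Step 4: conclusion.}
Choose a surjection $S\to A$ from a polynomial ring. Lift $x$ to an element of $S$ and $F$ to a monic polynomial over $S$, and keep the names $x$, $u$, $F$ for the lifts. Let $D=S\times_AS$, regarded as an $S$-algebra through the diagonal.

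Let $S'$ be one of the flat $S$-algebras $S[t]$, $S[t,y]$, $S[t,y][1/uF]$, and put $A'=A\otimes_SS'$ and $D'=D\otimes_SS'$. Then $D'=S'\times_{A'}S'$. An element $g\in G(A')$ glues two trivial torsors over $S'$ to a torsor $T_g$ over $D'$. The isomorphism class of $T_g$ does not change when $g$ is multiplied by an element coming from $G(S')$, and $T_g$ is trivial if and only if $g$ comes from $G(S')$.

Consider $T=T_\gamma$ over $D[t]$. It is trivial along $t=0$. The element $\iota(\alpha)$ lifts to $G(S[t,y][1/uF])$, so (\ref{eq:key}) gives
$$T(t/u)=T_{\gamma(t/u)}\cong T_{\delta^{-1}}\qquad\text{over }D[t,y][1/uF].$$
The torsor $T_{\delta^{-1}}$ is defined over $D[t,y]$. By Lemma \ref{lem:pole}, $T$ is trivial. Thus $\gamma$ comes from $G(S[t])$.
\end{proof}

\begin{proposition}\label{prop:frob}
Let $A$ be a ring and $\gamma\in N_m(A)$. Then $\Fr^e(\gamma)$ is liftable for all large $e$. In particular, perfect rings are good.
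\end{proposition}

\begin{proof}
We may assume that $A$ is non-zero and finitely generated. By Noetherian induction, we may assume the statement for all proper quotients of $A$. It then suffices to find a non-zero ideal $I\subset A$ such that the statement holds for all $\gamma\equiv1\bmod I$. Indeed, for arbitrary $\gamma$, some $\Fr^e(\gamma)$ is congruent modulo $I$ to a liftable path $\gamma'$ over $A$, and we can pass to $\gamma'^{-1}\Fr^e(\gamma)$.

If $A$ is not reduced, take for $I$ the nilradical. So assume that $A$ is reduced. Let $\mathfrak p$ be a minimal prime, let $\bar A=A/\mathfrak p$, and let $J$ be the annihilator of $\mathfrak p$. Then $J$ maps isomorphically onto a non-zero ideal of $\bar A$. Choose a Noether normalisation $B\subset\bar A$ and lift it to a map $B\to A$.

Let $K_s$ be the separable closure of $\Frac B$ in $\Frac\bar A$. Choose a non-zero primitive element of $K_s$ over $\Frac B$. After multiplication by a non-zero element of $B$, it is the image $\bar x$ of some $x\in J$. As $B$ is normal, the minimal polynomial $F_0$ of $\bar x$ lies in $B[y]$. Put
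$$F=yF_0,\qquad A_1=B[y]/(F).$$
Since $xF_0(x)\in J\cap\mathfrak p=0$, there is a $B$-algebra map $A_1\to A$ with $y\mapsto x$. It is injective on the ideal $yA_1$, because $\bar xh(\bar x)=0$ implies that $F_0$ divides $h$.

There are a power $q_0=p^{e_0}$ and an element $0\neq b\in B$ such that $b\bar a^{q_0}\in B[\bar x]$ for all $\bar a\in\bar A$. To see this, choose $q_0$ so that all $q_0$-th powers lie in $K_s$, and note that they span a finite $B$-module. Let $I=bxA$. If $a\in A$ and $b\bar a^{q_0}=h(\bar x)$ with $h\in B[y]$, then
$$(bxa)^{q_0}=b^{q_0-1}x^{q_0}h(x),$$
because both sides lie in $J$ and agree in $\bar A$. So $\Fr^{e_0}(I)$ lies in the image of $yA_1$.

Let $\gamma\equiv1\bmod I$. Then $\Fr^{e_0}(\gamma)$ is the image of a unique matrix $\gamma_1$ over $A_1[t]$ with $\gamma_1\equiv1\bmod yA_1$. The elements $h_i(\gamma_1)$ lie in $yA_1[t]$ and vanish in $A[t]$, so they are zero. Likewise $\gamma_1(0)=1$. Thus $\gamma_1\in N_m(A_1)$.

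For $q=p^e$, the endomorphism $\Fr^e$ of $A_1$ is the composite of the ring map
$$A_1\to A_1^{(q)},\qquad\textstyle\sum b_iy^i\mapsto\sum b_i^qz^i,$$
with $\rho$. A ring map does not increase the degree of a path. The polynomial ring $B$ is good, so Proposition \ref{prop:transfer} shows that $\Fr^e(\gamma_1)$ is liftable for large $e$. Hence so is $\Fr^{e+e_0}(\gamma)$.
\end{proof}

\begin{theorem}\label{thm:lift}
A smooth algebra over a good ring is good. In particular, smooth algebras over perfect rings are good.
\end{theorem}

\begin{proof}
A smooth algebra is Zariski locally standard \'etale over a polynomial algebra. By Lemma \ref{lem:good}, it suffices to treat $A_g$, where $B$ is good, $A=B[y]/(F)$ with $F$ monic, $g\in B[y]$, and $A_g$ is \'etale over $B$.

Let $\gamma\in N_m(A_g)$ have degree $\leq n$, and choose a power $q>(2c+2)n$ of $p$. The relative Frobenius of an \'etale algebra is bijective. So $\rho$ induces an isomorphism from the localisation of $A^{(q)}$ at $g^{(q)}$ onto $A_g$, and it sends $g^{(q)}$ to $g^q$. By (\ref{eq:dilate}), for large $e$ the path $\gamma(g^{qe}t)$ is the image of $\rho(\gamma_0)$ for some $\gamma_0\in N_m(A^{(q)})$. The coefficients of $\gamma_0^{\pm1}$ in degrees $>n$ are killed by a power of $g^{(q)}$. After increasing $e$, we may therefore assume that $\gamma_0$ has degree $\leq n$. By Proposition \ref{prop:transfer}, the path $\gamma(g^{qe}t)$ is liftable, and hence so is $\gamma$.
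\end{proof}

\section{Extended torsors and homotopy invariance}

We begin with the statement needed in degree zero. Recall that a quotient of a perfect ring by a radical ideal is perfect. A sum of radical ideals in a perfect ring is radical, because it is stable under $p$-th roots.

\begin{theorem}\label{thm:torsors}
Let $A$ be a smooth algebra over a perfect ring $R$. Every Zariski locally trivial $G$-torsor $E$ over $A[t]$ is extended from $A$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:known}(c), we may assume that $A$ is standard smooth over $R$ and that $E|_{t=0}$ has a section $\sigma_0$. For a perfect $R$-algebra $R'$, let $\Sigma(R')$ be the set of sections of $E$ over $(A\otimes_RR')[t]$ that restrict to $\sigma_0$ at $t=0$. It is non-empty exactly when $E$ becomes trivial over that ring, and then $N_m(A\otimes_RR')$ acts on it simply transitively. The functor $\Sigma$ commutes with filtered colimits. It also commutes with fibre products, since $A[t]$ is flat over $R$ and $E$ is affine. By Theorem \ref{thm:lift}, we have the following.
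\begin{enumerate}
\item[(i)] If $R'\to R''$ is surjective and $\Sigma(R')\neq\emptyset$, then $\Sigma(R')\to\Sigma(R'')$ is surjective.
\item[(ii)] Let $I,J\subset R'$ be radical ideals with $I\cap J=0$. If $\Sigma(R'/I)$ and $\Sigma(R'/J)$ are non-empty, then so is $\Sigma(R')$.
\end{enumerate}
Here (ii) follows by applying (i) to $R'/I\to R'/(I+J)$. Suppose now that $\Sigma(R)=\emptyset$.

\emph{Step 1: a maximal counterexample.}
We construct a perfect domain $V$ over $R$ with $\Sigma(V)=\emptyset$ such that, for all $a,b\in V$ with $a\neq0$,
\begin{equation}\label{eq:max}
\Sigma\big(V/\sqrt{(a)}\big)\neq\emptyset,\qquad\text{and}\qquad\Sigma(V[b/a]_{\perf})\neq\emptyset\ \text{ if }\ b/a\notin V.
\end{equation}
Starting from $R$, perform two operations alternately. The first divides by a radical ideal that is maximal subject to $\Sigma$ remaining empty. By (ii), the result is a domain. The second passes to a larger perfect subring of the fraction field that is maximal subject to $\Sigma$ remaining empty. Both exist by Zorn's lemma. Let $V$ be the colimit of the resulting sequence. Any $a,b\in V$ come from a stage of the first kind and from a stage of the second kind, and the maximality of these stages gives (\ref{eq:max}).

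\emph{Step 2: $V$ is a valuation ring.}
Otherwise there are non-zero $a,b\in V$ with $b/a\notin V$ and $a/b\notin V$. Let $Y$ be the perfection of the divisor $a\lambda=b\mu$ in $\ppp^1_V$. This divisor has ideal sheaf $\mathcal O(-1)$, so $\Gamma(Y,\mathcal O_Y)=V$. Let
$$U_1=\big(V[z]/(az-b)\big)_{\perf},\qquad U_2=\big(V[z^{-1}]/(a-bz^{-1})\big)_{\perf}$$
be the rings of the two standard charts, and let $U_{12}$ be the ring of their intersection. The scheme $\Spec U_1$ is the union of the closed subsets $\Spec V[b/a]_{\perf}$ and $V(a)$. So $\Sigma(U_1)\neq\emptyset$, by (ii) and (\ref{eq:max}). Similarly $\Sigma(U_2)\neq\emptyset$.

Choose $\sigma\in\Sigma(V/\sqrt{(a,b)})$. By (i), there are $\sigma_j\in\Sigma(U_j)$ that agree with $\sigma$ modulo $\sqrt{(a,b)}$. Over $U_{12}$ they differ by a path
$$\gamma\in N_m(A\otimes_RU_{12}),\qquad\gamma\equiv1\bmod\sqrt{(a,b)}.$$

Choose a surjection $\tilde V\to V$, where $\tilde V$ is the perfection of a polynomial ring having lifts of $a$ and $b$ among its variables. Lift $A\otimes_RV$ to a standard smooth $\tilde V$-algebra $\tilde A$, by lifting its equations and inverting the Jacobian. Define $\tilde Y$ and $\tilde U_{12}$ over $\tilde V$ as above. Let $\mathfrak a$ be the kernel of $\tilde U_{12}\to U_{12}$, and let $\mathfrak b=\sqrt{(a,b)}\subset\tilde U_{12}$. The path $\gamma$ modulo $\mathfrak a$ and the path $1$ modulo $\mathfrak b$ glue to a path over $\tilde A\otimes_{\tilde V}\tilde U_{12}/(\mathfrak a\cap\mathfrak b)$. By Theorem \ref{thm:lift}, this lifts to some
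$$\tilde\gamma\in N_m(\tilde A\otimes_{\tilde V}\tilde U_{12}).$$
Using $\tilde\gamma$ as transition function, we get a torsor $\tilde E$ over $\tilde Y\times_{\tilde V}\Spec\tilde A[t]$. Its restriction to $Y\times_R\Spec A[t]$ is the pull-back of $E$.

We claim that $\tilde E$ is trivial. All the data are defined over a finitely generated polynomial subring $P\subset\tilde V$ with $a^{1/q}$ and $b^{1/q}$ among its variables, for some power $q$ of $p$. So $\tilde E$ comes from a torsor $\tilde E_0$ over the blow-up of $\Spec C[t]$ along $(a^{1/q},b^{1/q})$, where $C$ is a smooth $P$-algebra. We can arrange that $\tilde E_0$ is trivial on both charts, on the exceptional divisor and along $t=0$. By Lemma \ref{lem:blowup}, it is the pull-back of a generically trivial torsor over $C[t]$. By Theorem \ref{thm:known}(b), that torsor is extended from $C$. Hence $\tilde E_0$ is extended from its restriction to $t=0$, which is trivial. This proves the claim.

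It follows that $E$ has a section over $Y\times_R\Spec A[t]$. By flat base change, the ring of global functions of this scheme is $(A\otimes_RV)[t]$. Since $E$ is affine, it has a section over that ring. This contradicts $\Sigma(V)=\emptyset$.

\emph{Step 3: conclusion.}
By Step 2 and Theorem \ref{thm:known}(d), the ring $A\otimes_RV$ is a filtered colimit of smooth $\F_p$-algebras $S$. The torsor $E$ over $(A\otimes_RV)[t]$ comes from a torsor over some $S[t]$ that is Zariski locally trivial and trivial along $t=0$. By Theorem \ref{thm:known}(b), it is trivial. This again contradicts $\Sigma(V)=\emptyset$. So $\Sigma(R)\neq\emptyset$.
\end{proof}

To treat higher degrees we use that perfect rings, unlike regular rings, are closed under fibre products. Theorem \ref{thm:lift} therefore applies to all the matching objects of a suitable simplicial resolution.

\begin{proposition}\label{prop:resolution}
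Let $A$ be \'etale over $R[s]=R[s_1,\dots,s_l]$, with $R$ perfect. There is an augmented simplicial ring $A_\bullet\to A$ such that each $A_n$ is a filtered colimit of smooth $\F_p$-algebras and such that
$$G(A_\bullet[t])\to G(A[t])$$
is a trivial Kan fibration for every split reductive $G$ and every number $m\geq0$ of variables $t$.
\end{proposition}

\begin{proof}
For a surjection of perfect rings $R'\to R$, let $\Psi(R')$ be the colimit of all \'etale $R'[s]$-algebras equipped with an $R'[s]$-algebra map to $A$. Equivalently, $\Psi(R')$ is the henselisation of any \'etale lift of $A$ to $R'[s]$ along the kernel of its map to $A$. Thus $\Psi$ is a functor, $\Psi(R')$ is flat over $R'$, and $\Psi(R')\to A$ is a henselian surjection. The ring $\Psi(R')$ is good, by Theorem \ref{thm:lift}. Henselisation commutes with passage to quotients, so a surjection $R'\to R''$ over $R$ gives
\begin{equation}\label{eq:psi}
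\Psi(R'')=\Psi(R')\otimes_{R'}R''.
\end{equation}

Let $R_\bullet\to R$ be the standard simplicial resolution by free perfect $\F_p$-algebras, that is, by perfections of polynomial rings. It is a trivial Kan fibration. Put $A_\bullet=\Psi(R_\bullet)$. Each $A_n$ is a filtered colimit of smooth $\F_p$-algebras.

Let $M_nR$ and $M_nA$ be the matching objects of the two augmented simplicial rings, so $M_0R=R$ and $M_0A=A$. The ring $M_nR$ is the limit of a finite diagram of perfect quotients of $R_n$, and $R_n\to M_nR$ is surjective. By flatness and (\ref{eq:psi}),
$$M_nA=A_n\otimes_{R_n}M_nR=\Psi(M_nR).$$
So $M_nA$ is good, and $A_n\to M_nA$ is surjective. Hence $N_m(A_n)\to N_m(M_nA)$ is surjective. The kernel of $A_n\to M_nA$ lies in a henselian ideal and is therefore henselian. As $G$ is smooth and affine, $G(A_n)\to G(M_nA)$ is surjective as well \cite{Elkik}. It follows that
$$G(A_n[t])\to G\big((M_nA)[t]\big)$$
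is surjective. The functor $G(-[t])$ preserves finite limits, so the target is the $n$-th matching object of $G(A_\bullet[t])\to G(A[t])$.
\end{proof}

\begin{theorem}\label{thm:mainText}
Let $A$ be a smooth algebra over a perfect ring. Then $A\to A[t]$ induces equivalences on $\KSp$ and $\GW$. It induces isomorphisms on $L_n^{gs}$ and on $GW^{[r]}_{n+r}$ for $n\geq-2$ and $r\in\Z$, and in particular on $W$.
\end{theorem}

\begin{proof}
A smooth algebra is a retract of a standard smooth algebra \cite[Tag 07CH]{Stacks}. So we may assume that $A$ is as in Proposition \ref{prop:resolution}. Apply that proposition to $G=Sp_{2j}$ and let $j\to\infty$. We obtain equivalences
$$|BSp(A_\bullet)|\simeq BSp(A),\qquad|BSp(A_\bullet[t])|\simeq BSp(A[t]).$$
By Theorem \ref{thm:known}(e) and passage to filtered colimits, each map $BSp(A_n)\to BSp(A_n[t])$ is an integral homology isomorphism. Hence so is $BSp(A)\to BSp(A[t])$. The induced map of plus constructions is a homology isomorphism between connected $H$-spaces, and thus an equivalence.

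A symplectic form of constant rank is a Zariski locally trivial torsor under a symplectic group. By Theorem \ref{thm:torsors}, every symplectic form over $A[t]$ is extended from $A$. So the split injection $\pi_0\KSp(A)\to\pi_0\KSp(A[t])$ is surjective. This proves that $\KSp(A)\to\KSp(A[t])$ is an equivalence.

The same argument applies to the groups $GL_j$, with Quillen's homotopy invariance theorem for regular rings \cite{Quillen73} in place of Theorem \ref{thm:known}(e). It shows that $K(A)\to K(A[t])$ is an equivalence, as is also known from \cite{AMM}.

For a functor $H$ to spectra, let $NH(A)$ be the fibre of the split surjection $H(A[t])\to H(A)$. We have just seen that $NK(A)=0$. The fibre sequence (\ref{eq:fund}) therefore gives
$$NGW^{[r]}(A)\simeq\Sigma^rNL^{gs}(A)\qquad\text{for all }r\in\Z.$$
Since $\KSp=\Omega^\infty GW^{[2]}$, the first part of the proof says that $\pi_nNGW^{[2]}(A)=0$ for $n\geq0$. Hence $\pi_nNL^{gs}(A)=0$ for $n\geq-2$, and consequently $\pi_{n+r}NGW^{[r]}(A)=0$ for $n\geq-2$ and all $r$. The statement about $\GW=\Omega^\infty GW^{[0]}$ is contained in the case $r=0$.
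\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:frob}]
The functors in (1) commute with filtered colimits, and the colimit of $R\xrightarrow{\Fr}R\xrightarrow{\Fr}\cdots$ is perfect. So (1) follows from Theorem \ref{thm:mainText}. In the situation of (2), Proposition \ref{prop:frob} shows that $\Fr^e(\gamma)$ comes from $G(S[t])$ for a polynomial ring $S$ over $\F_p$ when $e$ is large. That group is generated by elementary matrices, by the theorems of Suslin \cite{Suslin} and Kopeiko \cite{Kopeiko}.
\end{proof}

\begin{remark}
The periodic theory $L^s$ is obtained from $L^{gs}$ by inverting a class in $L_4^{gs}(\Z)$; see \cite[\S3]{Sch}. In the situation of Theorem \ref{thm:mainText}, it follows that $L^s(A)\to L^s(A[t])$ is an equivalence of spectra. The same then holds for the corresponding Grothendieck--Witt spectra, since $NK(A)=0$.
\end{remark}

\begin{remark}\label{rem:sharp}
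Theorem \ref{thm:mainText} does not extend to all $n$. For $n\leq-3$, the group $L_n^{gs}$ is a quadratic $L$-group \cite[Corollary 1.2.12]{CDH3}. In particular, $L^{gs}_{-4}$ is the Witt group of quadratic forms. The form $X^2+XY+tY^2$ over $\F_2[t]$ has Arf invariant $t$, so its class does not come from $\F_2$.

Nor does the theorem extend to all rings of characteristic $2$. For $A=\F_2[\epsilon]/(\epsilon^2)$, every unit of $A[t]$ has square $1$. The determinant then shows that the class of $\langle1+\epsilon t\rangle$ in $W(A[t])$ does not come from $W(A)$.
\end{remark}

\end{document}
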